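\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}

\def\C{{\bf C}}
\def\P{{\bf P}}
\def\Z{{\bf Z}}
\def\cO{\mathscr{O}}
\def\cH{\mathscr{H}}
\def\cM{\mathscr{M}}
\def\cR{\mathscr{R}}
\def\gS{\mathfrak{S}}
\def\gA{\mathfrak{A}}
\def\eps{\varepsilon}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemm}{Lemma}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{prob}[lemm]{Problem}

\begin{document}
\title{On a problem of Coskun, Larson, and Vogt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Galois cover of complex curves and an irreducible representation of its group determine a vector bundle on the base. Coskun, Larson, and Vogt left open the problem of whether this bundle is semistable for a general cover. We show that the answer is negative for every genus $g\ge1$ of the base and every number $n\ge 1$ of branch points.
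\end{abstract}

\maketitle

\section{The problem}\label{s1}

This note settles a problem on Galois covers which is recorded as open at the end of the introduction of~\cite{clv}. Curves are complex, smooth, projective, and connected. We write $\mu(E)$ for the slope of a vector bundle $E$ and $\mu_{\max}(E)$ for the largest slope of a nonzero subsheaf. \emph{Unstable} means not semistable.

Let $G$ be a finite group and let $\alpha\colon Z\to Y$ be a $G$-cover, that is, a Galois cover of curves with group $G$. A representation $\rho\colon G\to\GL(U)$ defines a vector bundle
\begin{equation}\label{defe}
E_\rho\coloneqq(\alpha_*\cO_Z\otimes_\C U)^G
\end{equation}
of rank $\dim(\rho)$ on $Y$, and $\alpha_*\cO_Z$ is the direct sum of the $E_\rho^{\oplus\dim(\rho)}$ for $\rho$ irreducible. For the standard representation of $\gS_r$, the dual of $E_\rho$ is the Tschirnhausen bundle of the cover $Z/\gS_{r-1}\to Y$. Let $\cH_{g,n}(G)$ be the Hurwitz stack of $G$-covers of curves of genus $g$ with exactly $n$ ordered branch points.

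\begin{prob}\label{pb}
Assume $g,n\ge1$. Let $\rho$ be an irreducible representation of $G$ and let $\cH$ be a component of $\cH_{g,n}(G)$. For a general cover in $\cH$,
\begin{itemize}
\item[(a)] is $E_\rho$ semistable?
\item[(b)] is $E_\rho$ stable when $g\ge2$?
\end{itemize}
\end{prob}

Landesman and Litt proved that (a) holds when $\dim(\rho)<2\sqrt{g+1}$ (\cite[Corollary~1.3.6]{ll}). For simply branched covers and the standard representation of $\gS_r$, both (a) and (b) hold. This is due to Deopurkar and Patel for $n$ large (\cite[Theorem~1.5]{dp}) and to Coskun, Larson, and Vogt in general (\cite[Theorem~1.4]{clv}). We show that for arbitrary groups, both questions have a negative answer, whatever the genus and the ramification indices.

\begin{theo}\label{th1}
Let $g\ge1$, $n\ge1$, and $e_1,\dots,e_n\ge2$ be integers and let $\eps>0$. There exist a finite solvable group $G$, an irreducible representation $\rho$ of $G$, and a component $\cH$ of $\cH_{g,n}(G)$, with ramification indices $e_1,\dots,e_n$, such that
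$$\mu(E_\rho)=-\frac12\sum_{i=1}^n\Bigl(1-\frac1{e_i}\Bigr)\qquad\text{and}\qquad\mu_{\max}(E_\rho)\ge-\eps$$
for every cover in $\cH$. In particular, if $\eps<1/4$, all these bundles are unstable.
\end{theo}

One always has $\mu_{\max}(E_\rho)\le0$ (Lemma~\ref{lfun}), so these bundles are, up to $\eps$, as unstable as their slope allows.

The group in Theorem~\ref{th1} depends on $n$. In view of~\cite{dp}, one might hope for a positive answer when $(G,\rho)$ is fixed and $n$ is large. This also fails.

\begin{theo}\label{th2}
Let $g$ and $c$ be nonnegative integers, not both zero. There exist a finite $2$-group $G$ and a faithful irreducible representation $\rho$ of $G$, of dimension at most $2^{4(g+c)+1}$, with the following property. For every $n\ge4g+8c+3$, there is a component of $\cH_{g,n}(G)$ at every point of which
$$\mu_{\max}(E_\rho)\ge\mu(E_\rho)+c+\tfrac12.$$
\end{theo}

In genus $1$, a different argument gives a counterexample with the standard representation of $\gS_6$ (Proposition~\ref{pell}). The theorem of Coskun, Larson, and Vogt therefore does not extend to covers with arbitrary prescribed ramification, even when the monodromy group is the full symmetric group.

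Problem~\ref{pb}(a) is a case of a question of Biswas, Heu, and Hurtubise (\cite[p.~123]{bhh}) on isomonodromic deformations of irreducible logarithmic connections. Landesman and Litt answered that question negatively (\cite[Corollary~1.3.3]{ll}). Their examples come from Kodaira--Parshin families and have infinite monodromy, so they do not apply to covers. Ours have finite monodromy (Corollary~\ref{ciso}).

The proofs of Theorems~\ref{th1} and~\ref{th2} use the bundles constructed by Raynaud in~\cite{ray}, which have small slope and keep a nonzero section after any twist of degree $0$. The idea of making representations of finite groups out of such bundles is also Raynaud's: in~\cite{ray2}, he used it to produce nonordinary \'etale covers in positive characteristic. Here, we take direct images by a ramified cover. The ramification lowers the slope while the sections survive, and the freedom to twist makes the induced representation irreducible.

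\section{Properties of the bundles $E_\rho$ and Raynaud's bundles}\label{s2}

The material in this section is known or elementary. We include proofs in the form that we need.

\subsection{General properties of the bundles $E_\rho$}

Let $Y$ be a curve of genus $g$, let $D\subset Y$ be a finite set, and let $\rho$ be a representation of $\pi_1(Y\smallsetminus D)$ with finite image. Formula~\eqref{defe}, applied to any Galois cover through whose group $\rho$ factors, defines a bundle $E_\rho$ on $Y$ which does not depend on the choice of that cover. We say that $\rho$ is \emph{unramified} if it factors through $\pi_1(Y)$.

\begin{lemm}\label{lfun}
For representations with finite image, the following properties hold.
\begin{itemize}
\item[\rm(a)] One has $\mu_{\max}(E_\rho)\le0$.
\item[\rm(b)] If $\pi\colon X\to Y$ is a cover which is \'etale over $Y\smallsetminus D$ and $\tau$ is a representation of $\pi_1(X\smallsetminus\pi^{-1}(D))$, then $E_{\Ind(\tau)}\simeq\pi_*E_\tau$.
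\item[\rm(c)] If $\tau$ is unramified, $E_\tau$ has degree $0$ and $E_{\tau\otimes\chi}\simeq E_\tau\otimes E_\chi$ for every $\chi$, ramified or not.
\item[\rm(d)] A bundle which becomes trivial on an \'etale $G$-cover is isomorphic to $E_\tau$ for some representation $\tau$ of $G$.
\end{itemize}
\end{lemm}

\begin{proof}
The natural map $\alpha^*E_\rho\to\cO_Z\otimes U$ is an isomorphism wherever $\alpha$ is \'etale, hence it is injective. This gives (a) and the first part of (c). For the second part of (c), the natural map $E_\tau\otimes E_\chi\to E_{\tau\otimes\chi}$ is an isomorphism over every small disk, because $\tau$ is trivial there.

For (b), take $\alpha\colon Z\to Y$ Galois with group $G$, dominating $X$, and such that $\tau$ factors through $H\coloneqq\Gal(Z/X)$. Frobenius reciprocity gives
$$(\alpha_*\cO_Z\otimes\Ind_H^G(\tau))^G\simeq(\alpha_*\cO_Z\otimes\tau)^H=\pi_*E_\tau.$$
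For (d), if $\alpha^*V$ is trivial, the evaluation $\cO_Z\otimes H^0(Z,\alpha^*V)\to\alpha^*V$ is a $G$-equivariant isomorphism, and we take $\tau=H^0(Z,\alpha^*V)$.
\end{proof}

If $\pi\colon X\to Y$ has degree $r$ and $X$ has genus $h$, the Riemann--Roch theorem gives, for any bundle $V$ on $X$,
\begin{equation}\label{slope}
\mu(\pi_*V)=\frac{\mu(V)+1-h}{r}+g-1.
\end{equation}

\subsection{Hurwitz stacks}

Assume $2g-2+n>0$. The stack $\cH_{g,n}(G)$ is a Deligne--Mumford stack of finite type, \'etale over $\cM_{g,n}$ (see~\cite{br}). Its connected components are thus irreducible of dimension $3g-3+n$, and each of them maps onto $\cM_{g,n}$.

Since taking $G$-invariants commutes with base change, the bundles $E_\rho$ form an algebraic family over $\cH_{g,n}(G)$. The ramification indices and $\mu(E_\rho)$ are locally constant, and $\mu_{\max}(E_\rho)$ is upper semicontinuous (\cite{sha}). The conditions in Theorems~\ref{th1} and~\ref{th2}, as well as instability, are therefore \emph{closed}. The next lemma allows us to work with one pointed curve at a time.

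\begin{lemm}\label{lspread}
{\rm(a)} A closed subset of $\cH_{g,n}(G)$ whose image in $\cM_{g,n}$ is Zariski dense contains a component of $\cH_{g,n}(G)$.

{\rm(b)} If the set of complex points of $\cM_{g,n}$ is the union of countably many subsets, one of them is Zariski dense.
\end{lemm}

\begin{proof}
A closed subset which contains no component has dimension $<3g-3+n$, and so does the closure of its image. This proves (a). Item (b) holds because $\cM_{g,n}$ is irreducible and $\C$ is uncountable.
\end{proof}

\subsection{Raynaud's bundles}

We say that a bundle on a curve $C$ is \emph{projectively abelian} if its pullback to some abelian \'etale cover of $C$ is a direct sum of copies of a single line bundle. We then say that this cover \emph{splits} the bundle. Projectively abelian bundles are semistable. They include all line bundles, and they are preserved by duals, tensor products, and pullbacks by covers.

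\begin{prop}[Raynaud, \cite{ray}]\label{pray}
Let $C$ be a curve of genus $h\ge1$ and let $m$ be a positive integer. There is a projectively abelian bundle $R_{C,m}$ on $C$ of rank $m^h$ and slope $h/m$, split by a cover of degree $m^{2h}$, such that
$$H^0(C,R_{C,m}\otimes L)\ne0\qquad\text{for all }L\in\Pic^0(C).$$
\end{prop}

\begin{proof}
Embed $C$ in its Jacobian $(J,\Theta)$. Let $K\subset J[m]$ be a maximal isotropic subgroup for the commutator pairing of $\cO_J(m\Theta)$; it has order $m^h$. If $f\colon J\to J'\coloneqq J/K$ is the quotient map, there is a line bundle $\Lambda$ defining a principal polarization on $J'$ such that $f^*\Lambda\simeq\cO_J(m\Theta)$ (\cite[\S~23]{mum}). Write $[m]=q\circ f$, where $q\colon J'\to J$ is an isogeny of degree $m^h$, and set
$$\cR\coloneqq q_*\Lambda,\qquad R_{C,m}\coloneqq\cR\vert_C.$$
The bundle $q^*\cR$ is the direct sum of the translates of $\Lambda$ by the elements of $\ker(q)=f(J[m])$. Since $\cO_J(m\Theta)$ is invariant under $J[m]$, we get
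$$[m]^*\cR\simeq\cO_J(m\Theta)^{\oplus m^h}.$$
Hence the connected abelian \'etale cover $[m]^{-1}(C)\to C$ splits $R_{C,m}$. As $[m]^*$ acts on $H^2(J,\Z)$ by $m^2$ and $\Theta\cdot C=h$, the slope of $R_{C,m}$ is $h/m$.

When $P$ runs through $\Pic^0(J)$, the line bundle $\Lambda\otimes q^*P$ runs through all translates of $\Lambda$. For $P$ general, its nonzero section does not vanish at a given point of $q^{-1}(C)$, so that
$$H^0(C,(\cR\otimes P)\vert_C)=H^0\bigl(q^{-1}(C),(\Lambda\otimes q^*P)\vert_{q^{-1}(C)}\bigr)\ne0.$$
The restriction $\Pic^0(J)\to\Pic^0(C)$ is an isomorphism, and the proposition follows by semicontinuity.
\end{proof}

In degree $0$, a nonvanishing property of this kind passes to an irreducible representation.

\begin{lemm}\label{lfin}
Let $V$ be a projectively abelian bundle of rank $k$ and degree $0$ on a curve $X$. Let $W$ be a bundle on $X$ such that $\Hom(W,V\otimes L)\ne0$ for all $L\in\Pic^0(X)$. There is an irreducible representation $\tau$ of $\pi_1(X)$, of dimension at most $k$ and with finite solvable image, such that
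$$\Hom(W,E_\tau\otimes L)\ne0\qquad\text{for all }L\in\Pic^0(X).$$
If $k$ and the degree of a splitting cover are powers of $2$, the image of $\tau$ can be taken to be a $2$-group.
\end{lemm}

\begin{proof}
The hypotheses are unchanged when $V$ is twisted by a line bundle of degree $0$. Since $\Pic^0(X)$ is divisible, we may assume that $\det(V)$ is trivial.

Let $p\colon X'\to X$ be an abelian \'etale cover such that $p^*V\simeq N^{\oplus k}$, with $N$ a line bundle. Then $N^{\otimes k}$ is trivial, so $N$ becomes trivial on a cyclic \'etale cover $X''\to X'$ whose degree divides $k$. The Galois closure of $X''\to X$ is \'etale. Its group $\Gamma$ is an extension of $\Gal(X'/X)$ by an abelian group killed by $k$. It is therefore solvable, and it is a $2$-group under the last hypothesis of the lemma.

By Lemma~\ref{lfun}(d), we can write $V\simeq E_{\tau_1}\oplus\dots\oplus E_{\tau_s}$, where the $\tau_j$ are irreducible representations of $\Gamma$. The closed subsets
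$$\{L\in\Pic^0(X)\mid\Hom(W,E_{\tau_j}\otimes L)\ne0\},\qquad 1\le j\le s,$$
cover the irreducible variety $\Pic^0(X)$, so one of them is equal to it.
\end{proof}

\section{Proofs of Theorems~\ref{th1} and~\ref{th2}}\label{s3}

We begin with the construction over a fixed curve.

\begin{lemm}\label{lkey}
Let $Y$ be a curve of genus $g\ge1$, let $\pi\colon X\to Y$ be a Galois cover with nonempty branch locus $D$, and let $\eps>0$. There is a representation $\tau$ of $\pi_1(X)$ with finite solvable image such that the induced representation $\rho\coloneqq\Ind(\tau)$ of $\pi_1(Y\smallsetminus D)$ is irreducible and satisfies $\mu_{\max}(E_\rho)\ge-\eps$.
\end{lemm}

\begin{proof}
Let $r$ be the degree of $\pi$ and let $h$ be the genus of $X$. Since $\pi$ is ramified, we have $h\ge2$. Choose a positive integer $\ell$ such that $1/(r\ell)\le\eps$ and set
$$R\coloneqq R_{X,h\ell},\qquad F\coloneqq(R_{Y,gr\ell})^\vee,\qquad V\coloneqq R\otimes\pi^*F.$$
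We have $\mu(R)=1/\ell$ and $\mu(F)=-1/(r\ell)$, so $V$ is projectively abelian of degree $0$. For every $L\in\Pic^0(X)$, a nonzero section of $R\otimes L$ gives a nonzero morphism $\pi^*F\to V\otimes L$. Lemma~\ref{lfin} then provides an irreducible representation $\tau_0$ of $\pi_1(X)$, with finite solvable image, such that
\begin{equation}\label{hom}
\Hom\bigl(F,\pi_*(E_{\tau_0}\otimes L)\bigr)=\Hom(\pi^*F,E_{\tau_0}\otimes L)\ne0
\end{equation}
for all $L\in\Pic^0(X)$.

We now choose $L$. Set $k\coloneqq\dim(\tau_0)$ and let $\sigma\in\Gal(X/Y)$ be nontrivial. Since $h\ge2$, it acts nontrivially on $\Pic^0(X)$. The set of those $L$ for which
$$\det(E_{\tau_0}\otimes L)=\det(E_{\tau_0})\otimes L^{\otimes k}$$
is $\sigma$-invariant is either empty or a coset of the kernel of the nonzero endomorphism $k(\sigma^*-1)$. It is thus a proper closed subset of $\Pic^0(X)$. Torsion points being dense, there is a torsion line bundle $L$ which lies in none of these finitely many subsets.

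Write $L=E_\chi$, where $\chi$ is a character of $\pi_1(X)$ of finite order, and set $\tau\coloneqq\tau_0\otimes\chi$. This representation is irreducible with finite solvable image, and $E_\tau\simeq E_{\tau_0}\otimes L$. View $\tau$ as a representation of the normal subgroup $\pi_1(X\smallsetminus\pi^{-1}(D))$ of $\pi_1(Y\smallsetminus D)$. The bundles attached to its $r$ conjugates are the $\sigma^*E_\tau$, for $\sigma\in\Gal(X/Y)$, and they have distinct determinants. The conjugates of $\tau$ are therefore pairwise nonisomorphic, and $\rho=\Ind(\tau)$ is irreducible by Mackey's criterion (\cite[\S~7.4]{ser}).

By Lemma~\ref{lfun}(b) and~\eqref{hom}, there is a nonzero morphism $F\to E_\rho$. Since $F$ is semistable, its image has slope at least $\mu(F)\ge-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $(Y,y_1,\dots,y_n)$ be any $n$-pointed curve of genus $g$ and set $D\coloneqq\{y_1,\dots,y_n\}$. The group $\pi_1(Y\smallsetminus D)$ is generated by elements $a_1,b_1,\dots,a_g,b_g$ and loops $\gamma_i$ around the $y_i$, with the single relation
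$$[a_1,b_1]\cdots[a_g,b_g]\,\gamma_1\cdots\gamma_n=1.$$
Let $H_i$ be the group of unipotent upper triangular $3\times3$ matrices over $\Z/e_i\Z$. It contains elements $u_i,v_i$ whose commutator has order $e_i$. Define a homomorphism $\pi_1(Y\smallsetminus D)\to H_1\times\dots\times H_n$ by
$$a_1\longmapsto(u_1,\dots,u_n),\qquad b_1\longmapsto(v_1,\dots,v_n),\qquad\gamma_i\longmapsto[u_i,v_i]^{-1}\in H_i,$$
the other generators being sent to $1$. Its kernel defines a Galois cover $\pi\colon X\to Y$ with nilpotent group, branched exactly at the $y_i$, with indices $e_i$.

Let $\tau$ and $\rho$ be given by Lemma~\ref{lkey}, let $G$ be the image of $\rho$, and let $Z\to Y$ be the corresponding $G$-cover. An element outside $\pi_1(X\smallsetminus\pi^{-1}(D))$ permutes the blocks of the induced representation nontrivially, so $Z$ dominates $X$. On this subgroup, $\rho$ is the direct sum of the conjugates of $\tau$, which are unramified and have finite solvable images. It follows that $G$ is finite and solvable and that $Z\to X$ is \'etale. In particular, $Z\to Y$ has ramification indices $e_1,\dots,e_n$.

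Since $E_\rho\simeq\pi_*E_\tau$ and $\mu(E_\tau)=0$, equation~\eqref{slope}, the Riemann--Hurwitz formula, and Lemma~\ref{lkey} give
\begin{equation}\label{cond}
\mu(E_\rho)=-\frac12\sum_{i=1}^n\Bigl(1-\frac1{e_i}\Bigr),\qquad\mu_{\max}(E_\rho)\ge-\eps.
\end{equation}

The pair $(G,\rho)$ may depend on the pointed curve, but there are only countably many such pairs up to isomorphism. By Lemma~\ref{lspread}(b), one of them occurs for a Zariski dense subset of $\cM_{g,n}$. For this pair, the covers with indices $e_1,\dots,e_n$ that satisfy~\eqref{cond} form a closed subset of $\cH_{g,n}(G)$ with dense image in $\cM_{g,n}$. By Lemma~\ref{lspread}(a), it contains a component. The last assertion of the theorem follows from the inequality $\mu(E_\rho)\le-1/4$.
\end{proof}

For the second theorem, we twist by a ramified character. This adds branch points without changing the group.

\begin{proof}[Proof of Theorem~\ref{th2}]
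Set $a\coloneqq g+c\ge1$ and $b\coloneqq4g+8c+2\ge6$. Let $(Y,y_1,\dots,y_b)$ be any $b$-pointed curve of genus $g$ and let $\pi\colon X\to Y$ be a double cover branched at the marked points. The curve $X$ has genus $4a$, so $R_{X,2}$ has rank $2^{4a}$ and slope $2a$.

Apply Lemma~\ref{lfin} to a line bundle $W$ of degree $-2a$ and to $V=R_{X,2}\otimes W$. We obtain an irreducible representation $\tau\colon\pi_1(X)\to\GL(U)$, of dimension at most $2^{4a}$, whose image is a finite $2$-group, such that
\begin{equation}\label{sec}
H^0(X,E_\tau\otimes L)\ne0\qquad\text{for all }L\in\Pic^{2a}(X).
\end{equation}

The induced representation $\rho_0\coloneqq\Ind(\tau)$ acts on $U\oplus U$ by block diagonal and block antidiagonal matrices. Its image is a finite $2$-group which normalizes the group $S\coloneqq\{\diag(\pm1_U,\pm1_U)\}$ of order $4$. Hence
$$G\coloneqq S\cdot\operatorname{Im}(\rho_0)\subset\GL(U\oplus U)$$
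is a finite $2$-group. Let $\rho$ be its tautological representation. A $G$-stable subspace is $S$-stable, so it is of the form $U_1\oplus U_2$, with $U_i\subset U$. The block diagonal elements of $G$ act irreducibly on each copy of $U$, and the other elements exchange the two copies. Therefore, $\rho$ is irreducible.

Now let $n>b$ and choose any further distinct points $y_{b+1},\dots,y_n$ on $Y$. Let $B\subset X$ consist of one point over each of them, together with at most three ramification points of $\pi$, so that the cardinality of $B$ is a multiple $4j$ of $4$. A double cover of $X$ branched exactly along $B$ defines a character $\chi\colon\pi_1(X\smallsetminus B)\to\{\pm1\}$, and $E_\chi$ is a line bundle of degree $-2j$. Consider the representation
$$\rho_n\coloneqq\Ind(\tau\otimes\chi)\colon\pi_1(Y\smallsetminus\{y_1,\dots,y_n\})\longrightarrow\GL(U\oplus U).$$

View $\rho_0$ as a representation of the same group and use the same coset representatives for both inductions. Then $\rho_n(\gamma)\in S\rho_0(\gamma)$ for all $\gamma$. For $i>b$, a loop around $y_i$ is sent by $\rho_n$ to $\pm\diag(1_U,-1_U)$. This matrix and its conjugate by a block antidiagonal element generate $S$. Hence the image of $\rho_n$ is exactly $G$. For $i\le b$, a loop around $y_i$ is sent to a block antidiagonal matrix. We have thus constructed a $G$-cover of $Y$ branched exactly at $y_1,\dots,y_n$, and none of its local monodromies is a scalar.

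For this cover, Lemma~\ref{lfun} gives $E_\rho\simeq\pi_*(E_\tau\otimes E_\chi)$, and~\eqref{slope} gives
$$\mu(E_\rho)=\frac{-2j+1-4a}{2}+g-1=-a-j-c-\frac12.$$
If $M$ is any line bundle of degree $-a-j$ on $Y$, then $E_\chi\otimes\pi^*M^\vee$ has degree $2a$. By~\eqref{sec}, we get
$$\Hom(M,E_\rho)=H^0(X,E_\tau\otimes E_\chi\otimes\pi^*M^\vee)\ne0,$$
so that $\mu_{\max}(E_\rho)\ge\mu(E_\rho)+c+\frac12$.

The pair $(G,\rho)$ was constructed from $(Y,y_1,\dots,y_b)$, before $n$ and the further points were chosen. By Lemma~\ref{lspread}(b), one such pair occurs for a Zariski dense subset of $\cM_{g,b}$. For every $n>b$, the inverse image of this subset is dense in $\cM_{g,n}$, because the forgetful map is open. We conclude with Lemma~\ref{lspread}(a).
\end{proof}

Exterior differentiation on $Z$ induces a logarithmic connection on $E_\rho$ with monodromy $\rho$. Its isomonodromic deformations are the connections attached to the covers in the same component of $\cH_{g,n}(G)$. Since each component maps onto $\cM_{g,n}$, Theorem~\ref{th1} has the following consequence.

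\begin{coro}\label{ciso}
On every curve of genus $g\ge1$ with $n\ge1$ marked points, there is a vector bundle with a logarithmic connection, with poles at the marked points and finite irreducible monodromy, all of whose isomonodromic deformations have an unstable underlying bundle.\qed
\end{coro}

When $g=n=1$, the involution of the base curve yields much smaller examples.

\begin{prop}\label{pell}
Let $r\ge6$ be even. Set $G\coloneqq\gS_r$ if $r\equiv2\pmod4$ and $G\coloneqq\gA_r$ otherwise. Let $\rho$ be the standard representation of $G$, which is irreducible of dimension $r-1$. There is a component of $\cH_{1,1}(G)$ at every point of which $E_\rho$ is unstable.
\end{prop}

\begin{proof}
Consider the involutions
$$s_1\coloneqq(2\ 3)(4\ 5)\cdots(r-2\ \ r-1),\quad s_2\coloneqq(3\ 4)(5\ 6)\cdots(r-1\ \ r),\quad s_3\coloneqq(1\ 2).$$
The group $\langle s_1,s_2\rangle$ fixes $1$ and is transitive on $\{2,\dots,r\}$. Hence $\langle s_1,s_2,s_3\rangle$ is doubly transitive and, since it contains a transposition, it is $\gS_r$. Each adjacent transposition occurs exactly once in $s_1s_2s_3$, so $s_4\coloneqq(s_1s_2s_3)^{-1}$ is an $r$-cycle.

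Let $Y$ be any elliptic curve. Its quotient $Y\to\P^1$ by $[-1]$ has four branch points $p_1,\dots,p_4$, where $p_4$ is the image of the origin. Let $C\to\P^1$ be a cover of degree $r$ with monodromy $s_i$ at $p_i$ and no other branch points. Let $X$ be the normalization of $Y\times_{\P^1}C$ and let $\pi\colon X\to Y$ be the projection.

The monodromy group of $\pi$ consists of the words of even length in $s_1,s_2,s_3$. It has index at most $2$ in $\gS_r$, and it is $\gA_r$ exactly when $s_1$ and $s_2$ are odd, that is, when $4$ divides $r$. It is therefore $G$, and $X$ is connected. The local monodromies of $\pi$ are conjugate to the $s_i^2$. Thus $\pi$ is branched only at the origin, over which there are two points of index $r/2$, and $X$ has genus $r/2$.

For the Galois closure of $\pi$, the bundle $E\coloneqq E_\rho$ is the kernel of the trace $\pi_*\cO_X\to\cO_Y$. Its rank $r-1$ and its degree $1-r/2$ are coprime. The involution $\iota$ of $X$ over $C$ lifts $[-1]$, so it acts on $E$. Let $y\in Y$ be the point over $p_3$. The fiber $\pi^{-1}(y)$ consists of $r$ points; $\iota$ exchanges the two that lie over the ramification point of $C\to\P^1$ and fixes the others. The trace of $\iota$ on the fiber $E_y$ is therefore $r-3$, and its trace on $(E\otimes E^\vee)_y$ is $(r-3)^2$.

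Assume that $E$ is semistable. It is then stable, hence indecomposable, and Atiyah's result \cite[Lemma~22]{ati} gives
$$E\otimes E^\vee\simeq\bigoplus_{L\in\Pic^0(Y)[r-1]}L.$$
The involution $\iota$ exchanges the summands $L$ and $L^\vee$. As $r-1$ is odd, the only summand that it preserves is $\cO_Y$, which is spanned by the identity of $E$. The trace of $\iota$ on $(E\otimes E^\vee)_y$ is thus $1$, which contradicts $r\ge6$.

So $E$ is unstable for every $Y$, and Lemma~\ref{lspread}(a) applies.
\end{proof}

\begin{rema}[Covers of the projective line]
When $g=0$, write $E_\rho\simeq\bigoplus_i\cO_{\P^1}(d_i)$. For $\rho$ irreducible and a general cover, the distinct values of the $d_i$ are consecutive integers (\cite[Example~1.3.7]{ll}). Theorem~\ref{th2} shows that there can be arbitrarily many of them. In particular, taking $c=1$, there is an irreducible representation of dimension at most $32$ such that, for each $n\ge11$, the bundle $E_\rho$ is unbalanced on a whole component of $\cH_{0,n}(G)$.
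\end{rema}

\begin{rema}[Dimensions of counterexamples]
For $g\ge1$, let $d(g)$ be the least dimension of a representation for which Problem~\ref{pb}(a) has a negative answer in genus $g$. By \cite[Corollary~1.3.6]{ll} and Theorem~\ref{th2}, we have
$$2\sqrt{g+1}\le d(g)\le2^{4g+1},$$
and Proposition~\ref{pell} gives $d(1)\le5$. We do not determine the rate of growth of $d(g)$.
\end{rema}

\end{document}
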